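\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label={(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\di}{\mathrm{d}}
\newcommand{\rmax}{\rho_{\max}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
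\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Generalized MAP estimates for random series priors\\ and constrained Gaussian priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clason, Helin, Kretschmann, and Piiroinen showed that for a uniform prior on $c_0$, the generalized MAP estimates of a Bayesian inverse problem are the minimizers of an explicit functional. They asked whether this extends to other priors, in particular to Gaussian priors with non-negativity constraints. We prove such a characterization on arbitrary separable Banach spaces for two classes of priors. The first consists of random series. If the series converges unconditionally, the coefficients may have any bounded density with monotone tails. Without unconditional convergence, we cover a class of symmetric densities that contains the uniform, Student, and all $p$-exponential densities. For $p$-exponential priors with $p\le2$ we obtain strong MAP estimates, and we show that these may fail to exist for every $p>2$. The second class consists of Gaussian measures conditioned on an arbitrary closed convex set of positive probability. Here the constraint in the functional can differ from the one imposed on the prior. Finally, we show by counterexamples that the characterization does not extend to all log-concave priors, even symmetric ones with compact support.
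\end{abstract}

\section{Introduction}

In a Bayesian inverse problem, an unknown $x$ in a separable Banach space $X$ is assigned a prior distribution $\mu_0$. An observation $y$ with negative log-likelihood $\Phi$ then leads to the posterior distribution
\begin{equation}\label{eq:posterior}
 \mu^y(\di x)=\frac1Z\,e^{-\Phi(x)}\mu_0(\di x),\qquad Z:=\int_X e^{-\Phi}\,\di\mu_0 .
\end{equation}
This measure can rarely be computed in full. It is often represented by a \emph{maximum a posteriori (MAP) estimate}, which in practice is obtained by solving
\begin{equation}\label{eq:var}
 \min_{x\in X}\ \Phi(x)+R(x),
\end{equation}
where $R$ stands for the negative logarithm of the prior density. In infinite dimensions there is no such density. One therefore has to decide what a most probable point is, find the functional $R$ that belongs to the prior, and prove that the two are linked by \eqref{eq:var}.

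Dashti et al.\ \cite{DLSV} defined \emph{strong modes} as centers of balls whose probability is asymptotically maximal as the radius tends to zero, and related them to the \emph{Onsager--Machlup functional} of a Gaussian prior. Their analysis was completed and extended in \cite{Kre,KW} and finally by Lambley \cite{Lam}, who covered Gaussian priors on all separable Banach spaces and raised the question of $p$-exponential priors \cite{ADH}. Less is known for non-Gaussian priors. Besov priors with $p=1$ were treated in \cite{ABDH}. Ayanbayev et al.\ \cite{AKLS1,AKLS2} computed Onsager--Machlup functionals of product measures, which characterize the weaker notion of mode from \cite{HB}. They require the space to be isometric to a weighted $\ell^q$ space, and the coefficients to have a symmetric, strictly unimodal density that is smooth or $p$-exponential with $1\le p\le2$. We refer to \cite{KLS} for a classification of the notions of mode and to \cite{LST} for recent work on the angular central Gaussian distribution.

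None of these results applies to priors that impose bounds on the unknown. For such priors, Clason et al.\ \cite{CHKP} introduced \emph{generalized modes}, in which the centers of the balls may move with the radius. Their main theorem \cite[Sec.~5]{CHKP} concerns the uniform distribution on a box $\{x\in c_0:|x_k|\le\gamma_k\}$ with $\gamma_k\to0$ and a function $\Phi$ that is Lipschitz continuous on bounded sets. It states that the centers of the most probable balls have convergent subsequences, that their limits solve \eqref{eq:var} with $R$ the indicator function of the box, and that the solutions of \eqref{eq:var} are exactly the generalized MAP estimates. The proof uses the fact that both the balls and the support are products of intervals. The authors ask whether a \emph{generalized Onsager--Machlup functional} with these properties exists for a wider class of priors, and they single out Gaussian priors with non-negativity constraints.

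The contribution of this work is three-fold. First, we extend this theorem to random series
\begin{equation}\label{eq:series}
 \xi=\sum_{k=1}^\infty \xi_k\phi_k
\end{equation}
in an arbitrary separable Banach space, where $\{\phi_k\}$ is a minimal sequence and the $\xi_k$ are independent with density $\rho$. If the series converges unconditionally, as it does for orthogonal $\phi_k$ in a Hilbert space, then $\rho$ only has to be bounded with monotone tails; it need not be symmetric, continuous, or unimodal. Otherwise we impose a shape condition, which holds for $\rho(t)\propto e^{-|t|^p}$ in the whole range $0<p\le\infty$. For $p\le2$ we obtain strong MAP estimates, which answers the question in \cite{Lam}, and we show that this range is sharp. Second, we prove the theorem for every prior proportional to $e^{-W}\gamma$, where $\gamma$ is Gaussian and $W:X\to[0,\infty]$ is convex and lower semi-continuous. This includes all closed convex constraints of positive probability, even those with empty interior. Third, we disprove the natural common extension of these results, namely that the theorem holds for every log-concave prior.

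\bigskip

In Section~\ref{sec:OM}, we define generalized Onsager--Machlup functionals. We compute them for random series priors in Section~\ref{sec:series} and for constrained Gaussian priors in Section~\ref{sec:gauss}. Our main result, Theorem~\ref{thm:main}, is derived from this in Section~\ref{sec:MAP}. Section~\ref{sec:counter} contains the counterexamples.

\section{Generalized Onsager--Machlup functionals}\label{sec:OM}

Let $\mu$ be a Borel probability measure on a separable real Banach space $X$. We write $B^\delta(x)$ for the open ball with center $x$ and radius $\delta$, and set
\[
 M^\delta:=\sup_{x\in X}\mu(B^\delta(x)),\qquad R_\delta(x):=-\log\frac{\mu(B^\delta(x))}{M^\delta}\in[0,\infty].
\]
Note that $\inf R_\delta=0$. In later sections, $M^\delta$ and $R_\delta$ always refer to the prior.

\begin{definition}[\cite{DLSV,CHKP}]
A point $\hat x$ is a \emph{strong mode} of $\mu$ if $R_\delta(\hat x)\to0$ as $\delta\to0$. It is a \emph{generalized mode} if for every positive sequence $\delta_n\to0$ there is an \emph{approximating sequence} $w_n\to\hat x$ with $R_{\delta_n}(w_n)\to0$. The strong and generalized modes of $\mu^y$ are called \emph{strong} and \emph{generalized MAP estimates}.
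\end{definition}

The classical Onsager--Machlup functional is a pointwise limit of logarithmic ratios of ball probabilities. This limit does not detect generalized modes: for the exponential distribution on $\R$ we have $R_\delta(0)\to\log2$, although $R_\delta(\delta)=0$. We use instead a uniform version of the $\Gamma$-limit \cite{DM} with respect to the radius. (In \cite{AKLS1,AKLS2}, $\Gamma$-convergence serves a different purpose, namely to compare the functionals of a sequence of measures.)

\begin{definition}\label{def:OM}
A lower semi-continuous $R:X\to[0,\infty]$ is a \emph{generalized Onsager--Machlup functional} of $\mu$ if the following hold:
\begin{enumerate}
\item $\limsup_{\delta\to0}\inf_{B^\epsilon(x)}R_\delta\le R(x)$ for all $x\in X$ and $\epsilon>0$.
\item For all $t,\epsilon>0$ there is a $\delta_0>0$ such that whenever $\delta<\delta_0$ and $R_\delta(w)\le t$, some $x\in B^\epsilon(w)$ satisfies $R(x)\le R_\delta(w)+\epsilon$.
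\end{enumerate}
\end{definition}

By a diagonal argument, (i) is equivalent to the existence of a \emph{recovery family} for every $x$, i.e., of points $w^\delta\to x$ with $\limsup_{\delta\to0}R_\delta(w^\delta)\le R(x)$. Condition (ii) implies that $\inf R=0$ and that $R(x)\le\liminf_nR_{\delta_n}(w_n)$ whenever $\delta_n\to0$ and $w_n\to x$. In particular, $R$ is unique. The following criterion is a variant of the standard argument for equicoercive families.

\begin{lemma}\label{lem:criterion}
Let $J_\delta=R_\delta+c_\delta$ with $c_\delta\in\R$, and let $J:X\to[0,\infty]$ be finite at some point. Assume that
\begin{enumerate}
\item $\limsup_{\delta\to0}\inf_{B^\epsilon(x)}J_\delta\le J(x)$ for all $x\in X$ and $\epsilon>0$;
\item if $\delta_n\to0$ and $\sup_nJ_{\delta_n}(w_n)<\infty$, then $\{w_n\}$ has a convergent subsequence, and if in addition $w_n\to x$, then $J(x)\le\liminf_nJ_{\delta_n}(w_n)$.
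\end{enumerate}
Then $J$ has compact sublevel sets, $c_\delta\to\min J$, and $J-\min J$ is the generalized Onsager--Machlup functional of $\mu$.
\end{lemma}
\begin{proof}
Let $J(x_n)\le t$. By (i), there are $\delta_n\le1/n$ and $w_n\in B^{1/n}(x_n)$ with $J_{\delta_n}(w_n)\le t+1/n$. By (ii), a subsequence of $\{w_n\}$, and hence of $\{x_n\}$, converges to a point $x$ with $J(x)\le t$. So the sublevel sets are compact, and $J$ is lower semi-continuous and attains its minimum.

Since $c_\delta=\inf J_\delta$, (i) gives $\limsup c_\delta\le\min J$. Applying (ii) to points with $J_{\delta_n}(w_n)\le c_{\delta_n}+1/n$ gives $\liminf c_\delta\ge\min J$. Thus $R:=J-\min J$ satisfies Definition~\ref{def:OM}\,(i). If Definition~\ref{def:OM}\,(ii) failed for some $t$ and $\epsilon$, there would be $\delta_n\to0$ and $w_n$ with $R_{\delta_n}(w_n)\le t$ and $R>R_{\delta_n}(w_n)+\epsilon$ on $B^\epsilon(w_n)$. The limit of a convergent subsequence would then contradict (ii).
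\end{proof}

\section{Random series priors}\label{sec:series}

\subsection{Construction of the probability measure}

Let $\{\phi_k\}\subset X$ be \emph{minimal}, i.e., assume that there are $\phi_k^*\in X^*$ with $\phi_j^*(\phi_k)=1$ for $j=k$ and $\phi_j^*(\phi_k)=0$ otherwise. Any weights are absorbed into the $\phi_k$. In this section we write
\[
 x_k:=\phi_k^*(x),\qquad P_Nx:=\sum_{k\le N}x_k\phi_k,\qquad Q_Nx:=x-P_Nx ,
\]
and $\lambda_k:=\ell(\phi_k)$ for a given $\ell\in X^*$. Let $\rho$ be a probability density on $\R$ that is bounded by $\rmax:=\norm{\rho}_{L^\infty}<\infty$ and monotone on $(-\infty,-A]$ and on $[A,\infty)$ for some $A>0$. Let the $\xi_k$ be independent with density $\rho$. We assume that \eqref{eq:series} converges almost surely and let $\mu_0$ be its distribution. Then $P_Nx\to x$ for $\mu_0$-almost all $x$. (Finite sums are included by stopping at the last index.)

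Since $\rho$ may be discontinuous, we define
\[
 \rho^+(t):=\lim_{r\to0}\,\esssup_{|s-t|<r}\rho(s),\qquad V(t):=-\log\frac{\rho^+(t)}{\rmax}\in[0,\infty].
\]
The function $\rho^+$ is upper semi-continuous and vanishes at infinity, so it attains the value $\rmax$. The candidate for the generalized Onsager--Machlup functional is
\begin{equation}\label{eq:S}
 S(x):=\begin{cases}\sum_{k}V(x_k)&\text{if }P_Nx\to x,\\ \infty&\text{otherwise.}\end{cases}
\end{equation}

\begin{assumption}\label{ass:series}
At least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item The series \eqref{eq:series} almost surely converges unconditionally.
\item $\rho$ is even, and $(1+t^2)^\alpha\rho(t)$ is nonincreasing on $[0,\infty)$ for some $\alpha>0$.
\item $\rho(t)=\rmax e^{-G(t^2)}$ for a convex, lower semi-continuous $G:[0,\infty)\to[0,\infty]$ with $G(0)=0$.
\end{enumerate}
\end{assumption}

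Condition (a) holds for every $\rho$ if $\{\phi_k\}$ is an unconditional basic sequence. It also holds if $\sum_k\norm{\phi_k}<\infty$ and $\E|\xi_1|<\infty$. It thus admits half-normal or exponential coefficients, which model non-negativity. Conditions (b) and (c) do not restrict $\{\phi_k\}$ and apply, e.g., to Fourier series in spaces of continuous functions. Condition (b) holds for $\rho(t)\propto(1+t^2)^{-\alpha}$, i.e., for Student and Cauchy distributions, and for $\rho(t)\propto e^{-|t|^p}$ with $0<p\le2$ and $\alpha=p/2$. Condition (c) holds for $2\le p<\infty$ and for the uniform density on $[-1,1]$, which corresponds to $p=\infty$.

\subsection{Small ball probabilities}

We first show that finitely many coefficients can be treated as in finite dimensions. This does not require Assumption~\ref{ass:series}. Let $\nu_N$ be the image of the product of the Lebesgue measure on $\R^N$ and the distribution of $Q_N\xi$ under $(t,v)\mapsto\sum_{k\le N}t_k\phi_k+v$. Then $\nu_N$ is finite on balls and invariant under shifts in $X_N:=\spn\{\phi_1,\dots,\phi_N\}$, and
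\begin{equation}\label{eq:fiber}
 \mu_0(\di x)=\prod_{k\le N}\rho(x_k)\,\nu_N(\di x).
\end{equation}

\begin{lemma}\label{lem:finite}
Let $N\in\N$.
\begin{enumerate}
\item For all $a\in X_N$ and $\epsilon>0$ there is a $\delta_0>0$ such that for all $\delta<\delta_0$ and $w\in X$, some $z\in B^\epsilon(a)$ satisfies
\[
 R_\delta(z+Q_Nw)\le R_\delta(w)+\sum_{k\le N}V(a_k)+\epsilon .
\]
\item If $\delta_n\to0$ and $\sup_nR_{\delta_n}(w^n)<\infty$, then $\{P_Nw^n\}$ is bounded. If in addition $w^n\to x$, then $\sum_{k=1}^\infty V(x_k)\le\liminf_nR_{\delta_n}(w^n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Ad (i):} We may assume that $\rho^+(a_k)>0$ for $k\le N$. Choose sets $A_k\subset\R$ of positive measure on which $\rho\ge e^{-\epsilon/(2N)}\rho^+(a_k)$, so close to $a_k$ that $z(t):=\sum_{k\le N}t_k\phi_k\in B^\epsilon(a)$ for all $t\in\prod_kA_k$. By \eqref{eq:fiber} and the invariance of $\nu_N$, the mean of $\mu_0(B^\delta(z(t)+Q_Nw))$ over these $t$ equals
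\[
 \int_{B^\delta(Q_Nw)}\ \prod_{k\le N}\Big(\frac1{|A_k|}\int_{A_k}\rho(s+u_k)\,\di s\Big)\,\nu_N(\di u).
\]
On the domain of integration, $|u_k|\le\delta\norm{\phi_k^*}$. Since translation is continuous in $L^1(\R)$, there is a $\delta_0$ independent of $w$ such that for $\delta<\delta_0$, some $z=z(t)$ satisfies
\begin{equation}\label{eq:average}
 \mu_0(B^\delta(z+Q_Nw))\ge e^{-\epsilon}\prod_{k\le N}\rho^+(a_k)\ \nu_N(B^\delta(w)).
\end{equation}
The claim follows because $\mu_0\le\rmax^N\nu_N$.

\emph{Ad (ii):} Using \eqref{eq:average} with $\rho^+(a_k)=\rmax$ gives $M^\delta\ge e^{-\epsilon}\rmax^N\nu_N(B^\delta(w))$ for all $w$ and all small $\delta$. Together with \eqref{eq:fiber}, this yields
\[
 e^{-R_\delta(w)}\le e^{\epsilon}\prod_{k\le N}\ \esssup_{|s-w_k|\le\delta\norm{\phi_k^*}}\frac{\rho(s)}{\rmax}.
\]
Each factor is at most $1$ and tends to $0$ as $|w_k|\to\infty$, which proves the boundedness. If $w^n\to x$, the upper limit of the $k$th factor is at most $e^{-V(x_k)}$. Now let $\epsilon\to0$ and $N\to\infty$.
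\end{proof}

The main difficulty is to control the remaining coefficients uniformly in $\delta$. Since small ball probabilities can decay arbitrarily fast, all estimates have to be relative to $M^\delta$. We obtain the first one by dominating a reweighted prior by a superposition of translates of the prior. From now on, we fix $\beta>0$ with $\Prob{|\xi_1|\ge\beta}\ge\frac12$.

\begin{lemma}\label{lem:one}
There is a constant $C$, depending only on $\rho$, such that for $f(t):=\min\{1,|\lambda t|^j\}$ with $\lambda\in\R$ and $j\in\{1,2\}$,
\[
 \int_{B^\delta(w)}f(x_k)\,\mu_0(\di x)\le C\,M^\delta\,\E f(\xi_1)\qquad\text{for all }k\in\N,\ w\in X,\ \delta>0.
\]
\end{lemma}
\begin{proof}
Enlarge $A$ so that $\Prob{|\xi_1|\le A}\ge\frac12$, and define
\[
 g(s):=\begin{cases}f(s+A)\rho(s-A)&\text{if }s>3A,\\ \rmax f(4A)&\text{if }|s|\le3A,\\ f(s-A)\rho(s+A)&\text{if }s<-3A.\end{cases}
\]
Then $g(s)\ge f(t)\rho(t)$ whenever $|s-t|\le A$, and hence $f\rho\le2\,\rho*g$. Conditioning on the other coefficients, we obtain
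\[
 \int_{B^\delta(w)}f(x_k)\,\mu_0(\di x)\le2\int_\R\mu_0(B^\delta(w-s\phi_k))\,g(s)\,\di s\le2M^\delta\int_\R g(s)\,\di s.
\]
Since $f(2t)\le4f(t)$, the integral of $g$ over $\{|s|>3A\}$ is at most $4\E f(\xi_1)$. Finally, if $i\in\N$ satisfies $2^i\beta\ge4A$, then $f(4A)\le4^if(\beta)\le2\cdot4^i\,\E f(\xi_1)$.
\end{proof}

The convergence of the series enters through the quantities
\[
 \tau_j(N):=\sup_{\norm\ell\le1}\ \sum_{k>N}\E\min\{1,|\lambda_k\xi_1|^j\},\qquad j\in\{1,2\}.
\]

\begin{lemma}\label{lem:weak}
Under Assumption~\ref{ass:series}\,(a), $\tau_1(N)\to0$. If $\rho$ is even, then $\tau_2(N)\to0$ and $\sup_{\norm\ell\le1}\sum_{k>N}\lambda_k^2\to0$.
\end{lemma}
\begin{proof}
Under (a), $Y_N:=\sup_{\norm\ell\le1}\sum_{k>N}|\lambda_k\xi_k|\to0$ almost surely. Independence and the inequality $e^{-u}\le1-\frac12\min\{1,u\}$ for $u\ge0$ give $\E e^{-Y_N}\le e^{-\tau_1(N)/2}$, which proves the first claim.

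Let $\rho$ be even and set $\kappa_N:=\E\min\{2,\norm{Q_N\xi}\}$, so that $\kappa_N\to0$. For $\norm\ell\le1$ and $s\in[0,1]$,
\[
 \prod_{k>N}\E\cos(s\lambda_k\xi_1)=\E\cos(s\,\ell(Q_N\xi))\ge1-\kappa_N.
\]
If $\kappa_N<1$, no factor vanishes on $[0,1]$, so all factors are positive by continuity. Hence $\sum_{k>N}\E[1-\cos(s\lambda_k\xi_1)]\le-\log(1-\kappa_N)$. Integrating over $s\in[0,1]$ and using $1-\frac{\sin u}u\ge\frac17\min\{1,u^2\}$ shows that $\tau_2(N)\to0$. The last claim follows from $\min\{1,\beta^2\lambda^2\}\le2\E\min\{1,\lambda^2\xi_1^2\}$.
\end{proof}

Without unconditional convergence we have to exploit cancellation. We do so with a rearrangement inequality of the type studied by Anderson \cite{And} and Kanter \cite{Kan}.

\begin{lemma}\label{lem:rearr}
Let $\rho=h\psi$, where $h,\psi\ge0$ are even and nonincreasing on $[0,\infty)$. Let $g_1,\dots,g_n\ge0$ be Borel functions with $\diam\{g_k>s\}\le|\{\psi>s\}|$ for all $s>0$. Then
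\[
 \int_{B^\delta(w)}\prod_{k\le n}\frac{g_k(x_k)}{\psi(x_k)}\,\mu_0(\di x)\le\mu_0(B^\delta(0))\qquad\text{for all }w\in X,\ \delta>0.
\]
In particular, $M^\delta=\mu_0(B^\delta(0))$.
\end{lemma}
\begin{proof}
Set $g_k:=\psi$ for $k>n$, and let $N\ge n$ and $0<\delta'<\delta$. The set $K_w:=\{t\in\R^N:\sum_kt_k\phi_k\in B^{\delta'}(w)\}$ is convex, and $\frac12(K_w-K_w)\subset K_0$. For $r_k,s_k>0$, the set $\{h>r_k\}\cap\{g_k>s_k\}$ lies in an interval that is no longer than the symmetric interval $\{h>r_k\}\cap\{\psi>s_k\}$. Let $D$ and $D_0$ be the respective products of these intervals over $k\le N$. By the Brunn--Minkowski inequality,
\[
 |K_w\cap D|\le\big|\tfrac12(K_w\cap D)-\tfrac12(K_w\cap D)\big|\le|K_0\cap D_0|.
\]
Integration over all $r_k$ and $s_k$ gives $\int_{K_w}\prod_k(hg_k)(t_k)\,\di t\le\int_{K_0}\prod_k\rho(t_k)\,\di t$, and therefore
\[
 \int_{\{\norm{P_Nx-w}<\delta'\}}\prod_{k\le n}\frac{g_k(x_k)}{\psi(x_k)}\,\mu_0(\di x)\le\mu_0(\{\norm{P_Nx}<\delta'\}).
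\]
As $N\to\infty$, the upper limit of the right-hand side is at most $\mu_0(B^\delta(0))$. We conclude by applying Fatou's lemma on the left and letting $\delta'\to\delta$.
\end{proof}

We can now show that the center of any ball of nearly maximal probability has a small tail.

\begin{proposition}\label{prop:tail}
Suppose that Assumption~\ref{ass:series}\,(a) or (b) holds. For all $t,\epsilon>0$ there is an $N_0$ such that for all $N\ge N_0$, $\delta>0$, and $w\in X$,
\[
 R_\delta(w)\le t\quad\Longrightarrow\quad\norm{Q_Nw}\le\epsilon+\delta\norm{Q_N}.
\]
\end{proposition}
\begin{proof}
We may assume that $\epsilon\le1$. Let $\norm{Q_Nw}>\epsilon+\delta\norm{Q_N}$, and choose $\ell\in X^*$ with $\norm\ell=1$ and $\ell(Q_Nw)=\norm{Q_Nw}$. Then
\begin{equation}\label{eq:large}
 \sum_{k>N}\lambda_kx_k=\ell(Q_Nx)>\epsilon\qquad\text{for $\mu_0$-almost all }x\in B:=B^\delta(w).
\end{equation}
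We show that $\mu_0(B)<e^{-t}M^\delta$ once $N$ exceeds a bound that does not depend on $w$ or $\delta$.

\emph{Ad (a):} By \eqref{eq:large}, $\sum_{k>N}\min\{1,|\lambda_kx_k|\}\ge\epsilon$ almost everywhere on $B$. Lemma~\ref{lem:one} gives $\mu_0(B)\le C\epsilon^{-1}\tau_1(N)M^\delta$, and $\tau_1(N)\to0$ by Lemma~\ref{lem:weak}.

\emph{Ad (b):} Let $\psi(s):=(1+s^2)^{-\alpha}$ and $h:=\rho/\psi$. For $0<|b|\le\frac14$, the map $s(r):=r+b(1+r^2)$ is increasing on $\{|br|\le\frac14\}$, and the image of this interval contains $\{|bs|\le\frac18\}$. Define $g^b(s(r)):=\psi(r)$ on the image and $g^b:=0$ elsewhere, and set $g^0:=\psi$. Since $s(r)-s(-r)=2r$, each $g^b$ satisfies the hypothesis of Lemma~\ref{lem:rearr}. For $s=s(r)$, we have
\[
 1+s^2=(1+r^2)\big((1+br)^2+b^2\big).
\]
Hence $g^b(s)/\psi(s)\ge(1+br)^{2\alpha}$ and $1+r^2\le2(1+s^2)$. Since $\log(1+br)\ge br-b^2r^2\ge bs-2b^2(1+r^2)$, it follows that
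\begin{equation}\label{eq:tilt}
 \frac{g^b(s)}{\psi(s)}\ge\exp\Big(2\alpha\big(bs-4b^2(1+s^2)\big)\Big)\qquad\text{if }|b|\le\tfrac14\text{ and }|bs|\le\tfrac18.
\end{equation}
Fix $\theta\ge1$. By Lemma~\ref{lem:weak}, we can take $N$ so large that $\theta^2\sum_{k>N}\lambda_k^2\le\frac1{16}$ for all $\norm\ell\le1$. Let $F:=\{x:\theta^2\sum_{k>N}\lambda_k^2x_k^2\le\frac1{64}\}$. For $x\in F$ and $n>N$, \eqref{eq:tilt} gives
\[
 \prod_{N<k\le n}\frac{g^{\theta\lambda_k}(x_k)}{\psi(x_k)}\ge\exp\Big(2\alpha\Big(\theta\sum_{N<k\le n}\lambda_kx_k-1\Big)\Big).
\]
Lemma~\ref{lem:rearr}, Fatou's lemma, and \eqref{eq:large} now yield $\mu_0(B\cap F)\le e^{-2\alpha(\theta\epsilon-1)}M^\delta$. Outside $F$ we have $\sum_{k>N}\min\{1,\lambda_k^2x_k^2\}\ge(8\theta)^{-2}$, so Lemma~\ref{lem:one} yields $\mu_0(B\setminus F)\le64\,C\theta^2\tau_2(N)M^\delta$. It remains to choose first $\theta$ and then $N$ large.
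\end{proof}

In case (c), the sublevel sets of $S$ need not be bounded, and we use convex duality in place of compactness. Here $V(t)=G(t^2)$ and $S$ are convex. We denote their Fenchel conjugates by $V^*$ and $S^*$.

\begin{proposition}\label{prop:dual}
Suppose that Assumption~\ref{ass:series}\,(c) holds. Then for all $w\in X$ and $\delta,L>0$,
\[
 R_\delta(w)\ge S_L(w)-L\delta,\qquad\text{where }S_L(w):=\inf_{x\in X}\big(S(x)+L\norm{x-w}\big).
\]
\end{proposition}
\begin{proof}
The function $S_L$ is finite, convex, and $L$-Lipschitz, so it has a subgradient $\ell$ at $w$ with $\norm\ell\le L$. Since $S_L\le S$ and $V(0)=0$, we have for every $n$ that
\[
 \sum_{k\le n}V^*(\lambda_k)\le S^*(\ell)\le\ell(w)-S_L(w).
\]
As $G$ is convex with $G(0)=0$, it is superadditive. Hence for $c,d\in\R$,
\[
 \tfrac12\big(V(c+d)+V(c-d)\big)\ge G(c^2+d^2)\ge V(c)+V(d).
\]
The functions $g_k(s):=\rho(s)e^{\lambda_ks-V^*(\lambda_k)}$ therefore satisfy $g_k(c+d)g_k(c-d)\le\rho(d)^2$. So if $c\pm d\in\{g_k>s\}$, then $\rho(d)>s$, and Lemma~\ref{lem:rearr} applies with $\psi=\rho$ and $h=1$. It gives
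\[
 \int_{B^\delta(w)}\exp\big(\ell(P_nx)-\ell(w)+S_L(w)\big)\,\mu_0(\di x)\le M^\delta .
\]
The claim follows from Fatou's lemma, since $\ell(x)\ge\ell(w)-L\delta$ on $B^\delta(w)$.
\end{proof}

For strong modes we also need a lower bound for balls with fixed center. It follows from the usual symmetrization argument, which is used for $p$-exponential measures in \cite{ADH}.

\begin{proposition}\label{prop:lower}
Let $\rho(t)=\rmax e^{-G(t^2)}$, where $G$ is continuous, nondecreasing, and concave with $G(0)=0$. Then $R_\delta\le S$ for all $\delta>0$.
\end{proposition}
\begin{proof}
Now $\frac12(V(c+d)+V(c-d))\le V(c)+V(d)$. For $x\in X_N$, we use \eqref{eq:fiber}, the symmetry of $\nu_N$, and the inequality between arithmetic and geometric means to obtain
\[
 \mu_0(B^\delta(x))\ge\int_{B^\delta(0)}\prod_{k\le N}\sqrt{\rho(x_k+u_k)\rho(x_k-u_k)}\ \nu_N(\di u)\ge e^{-S(x)}\mu_0(B^\delta(0)).
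\]
For any $x$ with $S(x)<\infty$ and any $\delta'<\delta$, we have $B^{\delta'}(P_Nx)\subset B^\delta(x)$ for large $N$. Hence $\mu_0(B^\delta(x))\ge e^{-S(x)}\mu_0(B^{\delta'}(0))$. Now let $\delta'\to\delta$ and use Lemma~\ref{lem:rearr}.
\end{proof}

\subsection{The generalized Onsager--Machlup functional}

\begin{theorem}\label{thm:series}
Under Assumption~\ref{ass:series}, the lower semi-continuous envelope $R$ of $S$ is the generalized Onsager--Machlup functional of $\mu_0$. In cases (a) and (b), $R=S$, and its sublevel sets are compact.
\end{theorem}
\begin{proof}
\emph{Ad (a) and (b):} We apply Lemma~\ref{lem:criterion} with $J_\delta=R_\delta$ and $J=S$. Let $\delta_n\to0$ and $R_{\delta_n}(w^n)\le t$. For every $\epsilon>0$ and all sufficiently large $N$, Proposition~\ref{prop:tail} gives $\limsup_n\norm{Q_Nw^n}\le\epsilon$, and $\{P_Nw^n\}$ is bounded by Lemma~\ref{lem:finite}\,(ii). So $\{w^n\}$ is totally bounded. If $w^n\to x$, then $\norm{Q_Nx}\le\epsilon$ for these $N$. Hence $P_Nx\to x$, and $S(x)\le\liminf_nR_{\delta_n}(w^n)$ by Lemma~\ref{lem:finite}\,(ii). This proves condition (ii) of Lemma~\ref{lem:criterion}. Since $\inf R_\delta=0$, it also shows that $S$ is finite at some point.

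For condition (i), let $S(x)<\infty$ and $\epsilon\in(0,1)$, and choose $v^\delta$ with $R_\delta(v^\delta)\le\epsilon$. Take $N$ so large that $\norm{Q_Nx}\le\epsilon$ and $\norm{Q_Nv^\delta}\le\epsilon+\delta\norm{Q_N}$ for all $\delta$. For small $\delta$, Lemma~\ref{lem:finite}\,(i) with $a=P_Nx$ provides a point $z+Q_Nv^\delta\in B^{4\epsilon}(x)$ at which $R_\delta\le S(x)+2\epsilon$. As $\epsilon$ was arbitrary, (i) follows.

\emph{Ad (c):} The preceding argument applies with $v^\delta=0$, because $R_\delta(0)=0$. It shows that $\sup_{\epsilon>0}\limsup_{\delta\to0}\inf_{B^\epsilon(x)}R_\delta\le S(x)$. The left-hand side is lower semi-continuous in $x$ and hence at most $R(x)$, which is Definition~\ref{def:OM}\,(i). For Definition~\ref{def:OM}\,(ii), let $L:=(t+\epsilon)/\epsilon$ and $\delta<\epsilon/L$. If $R_\delta(w)\le t$, Proposition~\ref{prop:dual} yields an $x$ with $S(x)+L\norm{x-w}<R_\delta(w)+\epsilon\le t+\epsilon$. Then $x\in B^\epsilon(w)$ and $R(x)\le R_\delta(w)+\epsilon$.
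\end{proof}

\begin{remark}
In case (c), we still have $R=S$ if $\{\phi_k\}$ is a Schauder basis of $X$, since $S$ is then a sum of non-negative lower semi-continuous functions. For $2<p<\infty$, the sublevel sets of $R$ are compact if $c\mapsto\sum_kc_k\phi_k$ is a compact operator from $\ell^p$ to $X$. For the uniform density, $R$ is the indicator function of the closure of $\{\sum_{k\le N}c_k\phi_k:N\in\N,\ |c_k|\le1\}$.
\end{remark}

\section{Constrained Gaussian priors}\label{sec:gauss}

\subsection{Construction of the probability measure}

Let $\gamma$ be a centered Gaussian measure on $X$ that is not a point mass; a nonzero mean can be removed by translation. Let $W:X\to[0,\infty]$ be convex and lower semi-continuous with $\gamma(\{W<\infty\})>0$. We consider the prior
\begin{equation}\label{eq:gaussprior}
 \mu_0(\di x):=\frac{e^{-W(x)}\gamma(\di x)}{\int_Xe^{-W}\di\gamma}.
\end{equation}
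If $W=\iota_C$ is the indicator function of a closed convex set $C$, i.e., $0$ on $C$ and $\infty$ elsewhere, then $\mu_0$ is $\gamma$ conditioned on $C$.

We use the following facts from \cite[Chs.~2 and 3]{Bog}. The Cameron--Martin space $(H,|\cdot|_H)$ of $\gamma$ is a separable Hilbert space whose closed unit ball $K$ is compact in $X$. There is a linear isometry $k\mapsto\hat k$ from $H$ onto the closure of $X^*$ in $L^2(\gamma)$, and
\[
 \gamma(\cdot-k)=e^{\hat k-|k|_H^2/2}\gamma\qquad\text{for all }k\in H.
\]
For $\ell\in X^*$, let $e_\ell\in H$ be given by $\hat e_\ell=\ell$. These elements are dense in $H$, and $\ell(h)=\langle e_\ell,h\rangle_H$ for $h\in H$. A point $x$ lies in $H$ if and only if $\sup\{\ell(x):|e_\ell|_H\le1\}<\infty$. Anderson's inequality states that $\gamma(B^\delta(x))\le\gamma(B^\delta(0))$, and the right-hand side is positive.

Fix $\ell_j\in X^*$ such that $\{e_{\ell_j}\}$ is an orthonormal basis of $H$. In this section, $P_nx:=\sum_{j\le n}\ell_j(x)e_{\ell_j}$, $Q_nx:=x-P_nx$, and $H_n:=P_nX$; if $\dim H<\infty$, these are eventually constant in $n$. Under $\gamma$, the vectors $P_nx$ and $Q_nx$ are independent, $P_nx\to x$ almost surely, and $\langle k,P_nx\rangle_H\to\hat k(x)$ almost surely for each $k\in H$.

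One might expect the functional in \eqref{eq:var} to be $\frac12|x|_H^2+W(x)$, but this is false in general; see Example~\ref{ex:trace}. The prior only determines $W$ up to $\gamma$-null sets, and $H$ is typically such a set. We therefore define the \emph{trace} of $W$ on $H$ by
\begin{equation}\label{eq:trace}
 \overline W(h):=\sup\big\{\langle k,h\rangle_H+c\ :\ k\in H,\ c\in\R,\ \hat k+c\le W\ \gamma\text{-almost everywhere}\big\},
\end{equation}
and set $J(x):=\frac12|x|_H^2+\overline W(x)$ for $x\in H$ and $J(x):=\infty$ otherwise. Note that $\overline W\ge0$.

\subsection{Small ball probabilities}

Up to an additive constant, $R_\delta$ equals
\[
 J_\delta(w):=-\log\Big(\frac1{\gamma(B^\delta(0))}\int_{B^\delta(w)}e^{-W}\di\gamma\Big).
\]
For $W=0$, the first part of the next lemma is a form of the explicit Anderson inequality used in \cite{Lam}.

\begin{lemma}\label{lem:gausslower}
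\begin{enumerate}
\item If $r>0$ and $\dist(w,rK)>\delta$, then $J_\delta(w)\ge r^2/2$.
\item If $\delta_n\to0$ and $w_n\to x$, then $J(x)\le\liminf_nJ_{\delta_n}(w_n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\hat k+c\le W$ almost everywhere and $\ell\in X^*$. Almost everywhere on $B^\delta(w)$, we have $-W\le-c-\ell(w)+\delta\norm\ell+(\ell-\hat k)$. The Cameron--Martin formula and Anderson's inequality thus give
\begin{equation}\label{eq:gaussdual}
 J_\delta(w)\ge c+\ell(w)-\delta\norm\ell-\tfrac12|e_\ell-k|_H^2 .
\end{equation}

\emph{Ad (i):} By the Hahn--Banach theorem, there is an $\ell$ with $\norm\ell=1$ and $\ell(w)-\delta>r|e_\ell|_H$. Apply \eqref{eq:gaussdual} with $k=0$ and $c=0$ to the positive multiples of $\ell$ and take the supremum.

\emph{Ad (ii):} By \eqref{eq:gaussdual}, the lower limit is at least $c+\sup_\ell\big(\ell(x)-\frac12|e_\ell-k|_H^2\big)$. This equals $c+\langle k,x\rangle_H+\frac12|x|_H^2$ if $x\in H$, and it is infinite otherwise. Now take the supremum over $k$ and $c$.
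\end{proof}

For the converse bound, let $\gamma_\delta$ denote $\gamma$ conditioned on $B^\delta(0)$. We use Royen's Gaussian correlation inequality \cite{Roy,LM}, which states that $\gamma(A\cap A')\ge\gamma(A)\gamma(A')$ for closed, convex, symmetric sets $A,A'$. It passes from finite dimensions to $X$ because every such set is a countable intersection of symmetric slabs. Exhausting the open ball by closed ones, we obtain
\begin{equation}\label{eq:GCI}
 \gamma_\delta(A)\ge\gamma(A)\qquad\text{for all closed, convex, symmetric }A\subset X.
\end{equation}
The use of correlation inequalities for Onsager--Machlup functionals goes back at least to \cite{SZ}. For $h\in H$, define
\[
 W_\delta(h):=-\log\int_Xe^{-W(h+u)}\gamma_\delta(\di u),\qquad
 \widetilde W(h):=\sup_{r>0}\ \limsup_{\delta\to0}\ \inf_{|h'-h|_H<r}W_\delta(h').
\]

\begin{lemma}\label{lem:density}
The function $\widetilde W$ is finite at some point, and $\widetilde W\le\overline W$ on $H$.
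\end{lemma}
\begin{proof}
The product of $\gamma_\delta$ and the standard exponential distribution is a log-concave measure \cite{Bor}, and $e^{-W_\delta(h)}$ is its value on the epigraph of $W$ shifted by $(-h,0)$. Hence $W_\delta$ is convex. Its upper $\Gamma$-limit $\widetilde W$ is therefore convex, non-negative, and lower semi-continuous on $H$.

For $t>0$ and $z\in H_n$, let $p_{n,t}(z):=\gamma(\{u:W(z+Q_nu)\le t\})$. The set of all $u$ for which both $W(z+Q_nu)\le t$ and $W(z-Q_nu)\le t$ is closed, convex, and symmetric, and its $\gamma$-measure is at least $2p_{n,t}(z)-1$. By \eqref{eq:GCI},
\begin{equation}\label{eq:fiberbound}
 \int_Xe^{-W(z+Q_nu)}\gamma_\delta(\di u)\ge e^{-t}\big(2p_{n,t}(z)-1\big).
\end{equation}
We remove the projection $Q_n$ by averaging over a ball $U\subset H_n$. Since $z+u=(z+P_nu)+Q_nu$ and $0\le e^{-W}\le1$,
\[
 \Big|\int_Ue^{-W(z+u)}\di z-\int_Ue^{-W(z+Q_nu)}\di z\Big|\le|U\,\triangle\,(U+P_nu)| .
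\]
The right-hand side tends to $0$ as $\delta\to0$, uniformly for $u\in B^\delta(0)$. Integrating with respect to $\gamma_\delta$ and using \eqref{eq:fiberbound} gives
\[
 \liminf_{\delta\to0}\ \sup_Ue^{-W_\delta}\ge e^{-t}\frac1{|U|}\int_U\big(2p_{n,t}(z)-1\big)\,\di z .
\]
Shrinking $U$ to its center, we find that $e^{-\widetilde W(z)}\ge e^{-t}(2p_{n,t}(z)-1)$ at every Lebesgue point $z$ of $p_{n,t}$.

For $\gamma$-almost all $x$, the point $P_nx$ is such a Lebesgue point for all $n$ and all rational $t>0$. Moreover, $p_{n,t}(P_nx)$ is the conditional probability of $\{W\le t\}$ given $\ell_1,\dots,\ell_n$. By martingale convergence, it tends to $1$ almost everywhere on $\{W\le t\}$. Consequently,
\[
 \limsup_{n\to\infty}\widetilde W(P_nx)\le W(x)\qquad\text{for $\gamma$-almost all }x.
\]
In particular, $\widetilde W$ is finite at some point and hence is the supremum of its continuous affine minorants $\langle k,\cdot\rangle_H+c$. Evaluating such a minorant at $P_nx$ and letting $n\to\infty$ shows that $\hat k+c\le W$ almost everywhere. Thus $\widetilde W\le\overline W$.
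\end{proof}

\begin{lemma}\label{lem:gaussupper}
For every $h\in H$, there are $h^\delta\to h$ in $H$ with $\limsup_{\delta\to0}J_\delta(h^\delta)\le\frac12|h|_H^2+\widetilde W(h)$.
\end{lemma}
\begin{proof}
Choose $h^\delta\to h$ in $H$ with $\limsup W_\delta(h^\delta)\le\widetilde W(h)$. Applying \eqref{eq:GCI} to slabs shows that $\norm{\hat k}_{L^2(\gamma_\delta)}\le|k|_H$ for $k=e_\ell$. By density, this holds for all $k\in H$. Hence
\[
 \norm{\hat h^\delta}_{L^2(\gamma_\delta)}\le|h^\delta-e_\ell|_H+\delta\norm\ell\qquad\text{for all }\ell\in X^*,
\]
so the left-hand side tends to $0$. For every $\epsilon>0$, the Cameron--Martin formula gives
\[
 e^{-J_\delta(h^\delta)}=e^{-|h^\delta|_H^2/2}\int_Xe^{-W(h^\delta+u)-\hat h^\delta(u)}\gamma_\delta(\di u)
 \ge e^{-|h^\delta|_H^2/2-\epsilon}\Big(e^{-W_\delta(h^\delta)}-\gamma_\delta(\{\hat h^\delta>\epsilon\})\Big).
\]
Now let $\delta\to0$ and then $\epsilon\to0$.
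\end{proof}

\subsection{The generalized Onsager--Machlup functional}

\begin{theorem}\label{thm:gauss}
The functional $J$ is finite at some point and has compact sublevel sets, and $R:=J-\min J$ is the generalized Onsager--Machlup functional of the prior \eqref{eq:gaussprior}.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:gausslower}\,(ii) and \ref{lem:gaussupper} show that $\overline W\le\widetilde W$. By Lemma~\ref{lem:density}, the two functions coincide, and $J$ is finite at some point. Lemma~\ref{lem:gaussupper} then gives condition (i) of Lemma~\ref{lem:criterion}. Condition (ii) follows from Lemma~\ref{lem:gausslower} and the compactness of $K$.
\end{proof}

Under a Slater-type condition, the trace is the ordinary restriction.

\begin{proposition}\label{prop:slater}
Suppose that $W$ is bounded on $h_0+A$, where $h_0\in H$ and $A$ is a symmetric Borel set with $\gamma(\tau A)>0$ for all $\tau>0$. Then $\overline W=W$ on $H$.
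\end{proposition}
\begin{proof}
Since $W$ is the supremum of its continuous affine minorants on $X$, we have $\overline W\ge W$ on $H$. Conversely, let $\hat k+c\le W$ almost everywhere. Let $h\in H$ with $W(h)<\infty$, and set $h_\tau:=(1-\tau)h+\tau h_0$ for $\tau\in(0,1)$. By the symmetry and quasi-invariance of $\gamma$, almost every $u\in\tau A$ satisfies, for both signs,
\[
 \langle k,h_\tau\rangle_H\pm\hat k(u)+c\le W(h_\tau\pm u)\le(1-\tau)W(h)+\tau\sup_{h_0+A}W .
\]
Averaging over the signs and letting $\tau\to0$ gives $\langle k,h\rangle_H+c\le W(h)$.
\end{proof}

\begin{example}\label{ex:nonneg}
Let $D\subset\R^d$ be the closure of a bounded domain, and let $X=C(D)$ or $X=L^q(D)$ with $1\le q<\infty$. Consider a Gaussian field on $D$ with continuous paths and mean $m$, and assume that $m+H$ contains a strictly positive function. Condition the field on being non-negative. Proposition~\ref{prop:slater} applies with $A$ a small ball of the supremum norm, so that up to a constant,
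\[
 R(x)=\tfrac12|x-m|_H^2+\iota_{\{x\ge0\}}(x).
\]
This includes $X=L^q(D)$, where the constraint set has empty interior. Two-sided bounds are treated in the same way.
\end{example}

The trace cannot be dispensed with in general.

\begin{example}\label{ex:trace}
Let $\gamma$ be the distribution of $\{\zeta_k/k\}_{k\in\N}$ in $\ell^2$, where the $\zeta_k$ are independent standard Gaussians. Let $W=\iota_C$ for the closed convex cone
\[
 C:=\{x\in\ell^2:k|x_k|\le x_1\sqrt{2\log k}\text{ for all }k\ge2\}.
\]
Since $\limsup_k|\zeta_k|/\sqrt{2\log k}=1$ almost surely, we have $\gamma(C)>0$, and $x_1\ge1$ almost everywhere on $C$. Hence $j(1-x_1)\le W$ almost everywhere for all $j\in\N$, so that $\overline W(0)=\infty$. The origin therefore minimizes $\frac12|x|_H^2+W(x)$ but is not a generalized mode of $\mu_0$.
\end{example}

\section{Variational characterization of generalized MAP estimates}\label{sec:MAP}

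Let $\mu_0$ be a prior with generalized Onsager--Machlup functional $R$, and let $\mu^y$ be the posterior \eqref{eq:posterior}. We set
\[
 I:=\Phi+R,\qquad M_y^\delta:=\sup_{x\in X}\mu^y(B^\delta(x)).
\]
The supremum need not be attained \cite{LS,Sch}. Following \cite{KW}, we therefore call $\{w_n\}$ \emph{asymptotically maximizing} if $\mu^y(B^{\delta_n}(w_n))/M_y^{\delta_n}\to1$ for some positive sequence $\delta_n\to0$. This includes exact maximizers whenever they exist.

\begin{assumption}\label{ass:phi}
The function $\Phi:X\to\R$ is continuous with $Z<\infty$, and the following hold:
\begin{enumerate}
\item There is a $q>1$ with $\limsup_{\delta\to0}\sup_{w\in X}\frac1{M^\delta}\int_{B^\delta(w)}e^{-q\Phi}\di\mu_0<\infty$.
\item For every $t>0$, $\sup\{|\Phi(x)-\Phi(x')|:R(x)\le t,\ \norm{x-x'}<r\}\to0$ as $r\to0$.
\end{enumerate}
\end{assumption}

Condition (i) is modeled on the moment condition in Varadhan's lemma \cite[Sec.~4.3]{DZ}. It holds whenever $\Phi$ is bounded from below on the support of $\mu_0$. Condition (ii) follows from continuity if $R$ has compact sublevel sets. Thus every continuous $\Phi$ that is bounded from below is admissible under Assumption~\ref{ass:series}\,(a) or (b) and for the priors \eqref{eq:gaussprior}. In case (c), it suffices that $\Phi$ is in addition uniformly continuous.

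\begin{theorem}\label{thm:main}
Let $\mu_0$ be a random series prior satisfying Assumption~\ref{ass:series}, a constrained Gaussian prior \eqref{eq:gaussprior}, or any other prior with a generalized Onsager--Machlup functional $R$. Suppose that Assumption~\ref{ass:phi} holds. Then $\inf I$ is finite, $ZM_y^\delta/M^\delta\to e^{-\inf I}$ as $\delta\to0$, and the following hold:
\begin{enumerate}
\item If $R$ has compact sublevel sets, then every asymptotically maximizing sequence has a convergent subsequence, and $I$ has a minimizer. This applies under Assumption~\ref{ass:series}\,(a) or (b) and to every prior \eqref{eq:gaussprior}.
\item Every cluster point of an asymptotically maximizing sequence minimizes $I$.
\item The generalized MAP estimates for $\mu^y$ are exactly the minimizers of $I$.
\end{enumerate}
\end{theorem}
\begin{proof}
The functional $R$ is provided by Theorems~\ref{thm:series} and \ref{thm:gauss}. Define
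\begin{equation}\label{eq:Idelta}
 I_\delta(w):=-\log\Big(\frac1{M^\delta}\int_{B^\delta(w)}e^{-\Phi}\di\mu_0\Big),\qquad m_\delta:=\inf I_\delta=-\log\frac{ZM_y^\delta}{M^\delta}.
\end{equation}
Then $\mu^y(B^\delta(w))/M_y^\delta=e^{m_\delta-I_\delta(w)}$, and
\begin{equation}\label{eq:sandwich}
 R_\delta(w)+\inf_{B^\delta(w)}\Phi\le I_\delta(w)\le R_\delta(w)+\sup_{B^\delta(w)}\Phi.
\end{equation}
If $\{w^\delta\}$ is a recovery family for $x$, the continuity of $\Phi$ gives
\begin{equation}\label{eq:recovery}
 \limsup_{\delta\to0}I_\delta(w^\delta)\le I(x).
\end{equation}
Hence $\limsup m_\delta\le\inf I<\infty$. By H\"older's inequality and Assumption~\ref{ass:phi}\,(i), there is a constant $c$ such that $I_\delta\ge(1-\frac1q)R_\delta-c$ for all small $\delta$. In particular, $\inf I\ge-c$.

Now let $\delta_n\to0$ be arbitrary and let $I_{\delta_n}(w_n)-m_{\delta_n}\to0$. By the above, there is a $t$ with $R_{\delta_n}(w_n)\le t$ for all large $n$. Definition~\ref{def:OM}\,(ii) yields points $x_n$ with
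\[
 \norm{x_n-w_n}\to0,\qquad R(x_n)\le R_{\delta_n}(w_n)+o(1)\le t+o(1).
\]
By Assumption~\ref{ass:phi}\,(ii), $\sup_{B^{\delta_n}(w_n)}|\Phi-\Phi(x_n)|\to0$. So \eqref{eq:sandwich} gives $I(x_n)\le m_{\delta_n}+o(1)$. It follows that $m_\delta\to\inf I$ and that $I(x_n)\to\inf I$.

\emph{Ad (i) and (ii):} The sequences $\{w_n\}$ and $\{x_n\}$ have the same cluster points, and these minimize $I$ by lower semi-continuity. Since $\{x_n\}$ eventually lies in $\{R\le t+1\}$, cluster points exist if this set is compact.

\emph{Ad (iii):} If $\hat x$ minimizes $I$, then by \eqref{eq:recovery} any recovery family for $\hat x$ satisfies $I_\delta(w^\delta)-m_\delta\to0$. So $\hat x$ is a generalized MAP estimate. Conversely, a generalized MAP estimate is the limit of an asymptotically maximizing sequence and minimizes $I$ by (ii).
\end{proof}

\begin{remark}
The main theorem of \cite{CHKP} is the case of Assumption~\ref{ass:series}\,(a) with $X=c_0$, uniform $\rho$, and $\phi_k=\gamma_ke_k$ for those $k$ with $\gamma_k>0$, where $e_k$ are the unit vectors. As the support is compact, every continuous $\Phi$ is admissible there.

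For the priors \eqref{eq:gaussprior}, Lemma~\ref{lem:gausslower}\,(i) gives $J_\delta(w)\ge\max\{\norm w-\delta,0\}^2/(2\sigma^2)$ with $\sigma:=\max_{h\in K}\norm h$, and $J_\delta-R_\delta$ converges by Lemma~\ref{lem:criterion}. Together with Fernique's theorem, this shows that Assumption~\ref{ass:phi} also holds under the condition of \cite{Lam}, namely that $\Phi$ is continuous and $\Phi+\eta\norm\cdot^2$ is bounded from below for every $\eta>0$.
\end{remark}

For $p\le2$, the approximating sequences can be taken to be constant.

\begin{corollary}\label{cor:strong}
Let $\mu_0$ be a random series prior as in Section~\ref{sec:series} with $\rho(t)\propto e^{-|t|^p}$ for some $0<p\le2$, or with $\rho(t)\propto(1+t^2)^{-\alpha}$ for some $\alpha>\frac12$. Let $\Phi$ be continuous and bounded from below, or more generally satisfy Assumption~\ref{ass:phi}. Then strong MAP estimates exist, and they coincide with the generalized MAP estimates and with the minimizers of $\Phi+S$.
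\end{corollary}
\begin{proof}
Assumption~\ref{ass:series}\,(b) holds, so $R=S$ and $I$ has a minimizer. By Proposition~\ref{prop:lower}, $w^\delta:=x$ is a recovery family for every $x$. The proof of Theorem~\ref{thm:main}\,(iii) thus shows that every minimizer is a strong MAP estimate. Conversely, every strong MAP estimate is a generalized one.
\end{proof}

The restriction on $p$ is sharp, so generalized modes are needed even for smooth positive densities.

\begin{example}
Let $2<p<\infty$, $\rho(t)\propto e^{-|t|^p}$, and $X=c_0$. Split $\N$ into consecutive blocks of length $4^n$, $n\ge1$, and let $\phi_k:=2^{-n}e_k$ in the $n$th block. The series \eqref{eq:series} converges by the Borel--Cantelli lemma, and Assumption~\ref{ass:series}\,(a) holds. Let $x^*$ have the coefficients $s_n:=n2^{-n}$ in the $n$th block. Then $S(x^*)=\sum_n4^ns_n^p<\infty$. For $0\le s\le\frac12$ and some $c>0$,
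\[
 \Prob{|\xi_1|<1}-\Prob{|\xi_1-s|<1}=\int_0^s\big(\rho(1-u)-\rho(1+u)\big)\,\di u\ge cs^2 .
\]
Ball probabilities in $c_0$ factorize, and each factor is largest for the center $0$. For $\delta_n:=2^{-n}$, it follows that $R_{\delta_n}(x^*)\ge c\,4^ns_n^2\to\infty$.

By lower semi-continuity, the bounded nondecreasing function $\omega_0(r):=S(x^*)-\inf_{\norm{x-x^*}\le r}S(x)$ tends to $0$ as $r\to0$. Choose a bounded continuous $\omega$ with $\omega(0)=0$ and $\omega>\omega_0$ on $(0,\infty)$, and let $\Phi(x):=\omega(\norm{x-x^*})$. Then $x^*$ is the only minimizer of $I$ and hence the only generalized MAP estimate. Since $I_{\delta_n}(x^*)\to\infty$, there is no strong MAP estimate.
\end{example}

\section{Log-concave priors without generalized MAP estimates}\label{sec:counter}

Uniform priors, $p$-exponential priors with $p\ge1$, and constrained Gaussian priors are all log-concave, and for such priors every $R_\delta$ is convex. This suggests that Theorem~\ref{thm:main} might hold for all log-concave priors. Measures without modes have been constructed before, see, e.g., \cite{LS}, and we now show that log-concavity does not exclude such behavior. First, Assumption~\ref{ass:series} cannot be omitted.

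\begin{example}
Let $X$ be the space of real sequences $v$ for which $\sum_kv_k$ converges, with norm $\sup_n|\sum_{k\le n}v_k|$ and Schauder basis $\phi_k:=e_k/k$. Let $\xi_k+1$ be standard exponential. Then \eqref{eq:series} converges almost surely, since the $\xi_k$ are centered with variance $1$. By Lemma~\ref{lem:finite}\,(ii), all coefficients of a generalized mode would have to equal $-1$. As $\sum_k1/k$ diverges, $\mu_0$ has no generalized mode.
\end{example}

Nor can conditions (b) and (c) be replaced by symmetry and log-concavity.

\begin{proposition}
There are a Banach space with Schauder basis $\{\phi_k\}$, an even log-concave density $\rho$ for which \eqref{eq:series} converges almost surely, and a bounded Lipschitz function $\Phi$ such that $S$ has compact sublevel sets but $\mu^y$ has no generalized MAP estimate.
\end{proposition}
\begin{proof}
Let $a_1:=1$. Given $a_n$, set $\kappa_n:=a_nn^{-5}$ and $r_n:=a_n/2$. Choose $d_n\in\N$ so large that $b_n:=n^2\sqrt{d_n}$ and $s_n:=b_n/d_n$ satisfy $\kappa_nb_n\ge n$ and $s_n\le r_n$, and set $a_{n+1}:=s_n/n$. Let $V$ be even and continuous on $[-1,1]$ with $V(0)=0$ and $V'=\kappa_n$ on $(a_{n+1},a_n)$, and let $V:=\infty$ outside $[-1,1]$. Then $V$ is convex and vanishes only at $0$. The density $\rho:=\rmax e^{-V}$ is at least $\rmax/e$ on $[-1,1]$, and it has Lipschitz constant $\rmax\kappa_n$ on $[-a_n,a_n]$.

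Let $X$ be the $c_0$-sum of the spaces $\R^{d_n}$ with the norms
\[
 \norm v_n:=\max\Big\{\frac1n\max_k|v_k|,\ \frac1{b_n}\max_j\Big|\sum_{k\le j}v_k\Big|\Big\}.
\]
The unit vectors $\phi_k$ form a Schauder basis. Since $\sum_nd_n/b_n^2<\infty$, Kolmogorov's maximal inequality and the Borel--Cantelli lemma show that \eqref{eq:series} converges almost surely. We have $V(s)\ge\kappa_n(|s|-a_{n+1})$ for all $s$. So if $S(x)\le t$, the $n$th block $v$ of $x$ satisfies
\[
 \sum_k|v_k|\le t/\kappa_n+d_na_{n+1}\le(t+1)b_n/n,
\]
and hence $\norm v_n\le(t+1)/n$. The sublevel sets of $S$ are therefore compact.

Let $w^n$ equal $s_n$ in every coordinate of the $n$th block and $0$ elsewhere, so that $\norm{w^n}\ge1$. We claim that $R_{\delta_n}(w^n)\to0$ for $\delta_n:=r_n/n$. Since $M^\delta=\mu_0(B^\delta(0))$ and ball probabilities factorize over the blocks, only the $n$th block has to be considered. First,
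\[
 \Prob{|\xi_1|<r_n}-\Prob{|\xi_1-s_n|<r_n}=\int_0^{s_n}\big(\rho(r_n-u)-\rho(r_n+u)\big)\,\di u\le\rmax\kappa_ns_n^2,
\]
and therefore
\[
 \Big(\frac{\Prob{|\xi_1-s_n|<r_n}}{\Prob{|\xi_1|<r_n}}\Big)^{d_n}\ge1-\frac{e\kappa_nd_ns_n^2}{a_n}=1-\frac en .
\]
Next, condition on $|\xi_k-s_n|<r_n$ for all $k$ in the block. The variables $\xi_k-s_n$ remain independent with variance at most $r_n^2$. Since $|\rho(s_n+u)-\rho(s_n-u)|\le2\rmax\kappa_ns_n$ for $0\le u\le r_n$, their means are at most $e\kappa_ns_nr_n/2$ in absolute value. For large $n$, all partial sums of these means are thus at most $\delta_nb_n/2$ in absolute value. By Kolmogorov's inequality, all partial sums of the $\xi_k-s_n$ lie in $(-\delta_nb_n,\delta_nb_n)$ with conditional probability at least $1-4d_nr_n^2/(\delta_nb_n)^2=1-4/n^2$. This proves the claim.

Finally, let $\Phi(x):=-\min\{1,\norm x\}$. With $I_\delta$ as in \eqref{eq:Idelta}, we have $I_{\delta_n}(w^n)\to-1$. By \eqref{eq:sandwich} and Lemma~\ref{lem:finite}\,(ii), a generalized MAP estimate $\hat x$ would satisfy $\Phi(\hat x)+S(\hat x)\le-1$. This forces $S(\hat x)=0$ and hence $\hat x=0$, which contradicts $\Phi(0)=0$.
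\end{proof}

Our last example stays in the space $c_0$ used in \cite{CHKP} and replaces the box by another compact convex set.

\begin{proposition}
There is a compactly supported log-concave prior on $c_0$, invariant under sign changes of the coordinates, such that for $\Phi(x):=\frac18(x_1-1)^2$ the posterior has no generalized MAP estimate. This prior has no generalized Onsager--Machlup functional.
\end{proposition}
\begin{proof}
Let $\theta$ be uniformly distributed on $[-1,1]$ and $(\sigma_n,\zeta_n)$ be uniformly distributed on
\[
 D_n:=\{(s,z)\in\R\times\R^n:|s|+\norm z_\infty\le1\},\qquad n\ge1,
\]
all independent. Let $a(t):=(2-|t|)/4$, which takes values in $[\frac14,\frac12]$ for $|t|\le1$. We define $\mu_0$ as the distribution of
\[
 \big(\theta,\ 10^{-3}\sigma_1,\ 10^{-2}\zeta_1,\ \dots,\ 10^{-2n-1}\sigma_n,\ 10^{-2n}\zeta_n,\ \dots\big)\in c_0
\]
conditioned on $|\sigma_n|\le a(\theta)$ for all $n$. This event is convex, and it has positive probability because $\Prob{|\sigma_n|>a}=(1-a)^{n+1}$. Hence $\mu_0$ is log-concave, and it has the stated symmetry and compact support.

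Let $\delta_j:=2\cdot10^{-j}$ for $j\ge2$. Given $\theta=t$, consider the probability that $|\sigma_n|\le a(t)$ and that the $n$th block lies in a given cube with side length $2\delta_j$. By Anderson's inequality for symmetric convex sets \cite{And}, it is largest for the centered cube. For this cube, there are three cases:
\begin{enumerate}
\item If $j\ge2n+2$, the cube lies within both constraints, and the probability does not depend on $t$.
\item If $j=2n+1$, the event is $\{|\sigma_n|\le a(t),\ \norm{\zeta_n}_\infty<\frac15\}$. It is a box contained in $D_n$, so its probability is proportional to $a(t)$.
\item If $j\le2n$, the cube contains the whole block, and the probability is $1-(1-a(t))^{n+1}$.
\end{enumerate}
The product of the factors in (iii) tends to $1$ as $j\to\infty$, uniformly in $t$. Case (ii) occurs exactly once if $j$ is odd and never if $j$ is even. Hence there are constants $c_j>0$ such that, uniformly in $t_0$,
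\[
 \max_{w:\,w_1=t_0}\mu^y(B^{\delta_j}(w))=(1+o(1))\,c_j\int_{(t_0-\delta_j,\,t_0+\delta_j)\cap[-1,1]}f_j(t)\,\di t,
\]
where $f_j(t):=e^{-(t-1)^2/8}$ for even $j$ and $f_j(t):=a(t)e^{-(t-1)^2/8}$ for odd $j$. The first coordinate of a generalized MAP estimate would have to maximize both functions on $[-1,1]$. But their unique maximizers are $1$ and $0$, respectively.

If $\mu_0$ had a generalized Onsager--Machlup functional, it would be infinite outside the support by Definition~\ref{def:OM}\,(i) and thus have compact sublevel sets. Theorem~\ref{thm:main} would then yield a generalized MAP estimate.
\end{proof}

\section{Conclusion}

The variational characterization of generalized MAP estimates from \cite{CHKP} depends neither on the geometry of $c_0$ nor on the uniform distribution. It holds on every separable Banach space for unconditionally convergent series whose coefficients have a bounded density with monotone tails, for arbitrary convergent series under a shape condition, and for Gaussian priors with any closed convex constraint of positive probability. It does not hold for all log-concave priors.

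Some questions remain open. Assumption~\ref{ass:series} is only sufficient, and we have not determined exactly which densities are admissible for every minimal sequence. Under condition (c), we obtain the existence of generalized MAP estimates only if $I$ attains its infimum, e.g., if $R$ has compact sublevel sets. Finally, Theorem~\ref{thm:gauss} does not cover constraints of Gaussian probability zero. Sign constraints on the coefficients of an unconditional expansion fall under Theorem~\ref{thm:series}, but priors such as the Brownian excursion require a different argument.

\begin{thebibliography}{99}\small
\bibitem{ABDH} S.~Agapiou, M.~Burger, M.~Dashti, and T.~Helin, Sparsity-promoting and edge-preserving maximum a posteriori estimators in non-parametric Bayesian inverse problems, \emph{Inverse Problems} 34 (2018), 045002.
\bibitem{ADH} S.~Agapiou, M.~Dashti, and T.~Helin, Rates of contraction of posterior distributions based on $p$-exponential priors, \emph{Bernoulli} 27 (2021), 1616--1642.
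\bibitem{And} T.~W.~Anderson, The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities, \emph{Proc. Amer. Math. Soc.} 6 (1955), 170--176.
\bibitem{AKLS1} B.~Ayanbayev, I.~Klebanov, H.~C.~Lie, and T.~J.~Sullivan, $\Gamma$-convergence of Onsager--Machlup functionals: I. With applications to maximum a posteriori estimation in Bayesian inverse problems, \emph{Inverse Problems} 38 (2022), 025005.
\bibitem{AKLS2} B.~Ayanbayev, I.~Klebanov, H.~C.~Lie, and T.~J.~Sullivan, $\Gamma$-convergence of Onsager--Machlup functionals: II. Infinite product measures on Banach spaces, \emph{Inverse Problems} 38 (2022), 025006.
\bibitem{Bog} V.~I.~Bogachev, \emph{Gaussian Measures}, American Mathematical Society, 1998.
\bibitem{Bor} C.~Borell, Convex measures on locally convex spaces, \emph{Ark. Mat.} 12 (1974), 239--252.
\bibitem{CHKP} C.~Clason, T.~Helin, R.~Kretschmann, and P.~Piiroinen, Generalized modes in Bayesian inverse problems, \emph{SIAM/ASA J. Uncertain. Quantif.} 7 (2019), 652--684.
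\bibitem{DM} G.~Dal Maso, \emph{An Introduction to $\Gamma$-Convergence}, Birkh\"auser, 1993.
\bibitem{DLSV} M.~Dashti, K.~J.~H.~Law, A.~M.~Stuart, and J.~Voss, MAP estimators and their consistency in Bayesian nonparametric inverse problems, \emph{Inverse Problems} 29 (2013), 095017.
\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{HB} T.~Helin and M.~Burger, Maximum a posteriori probability estimates in infinite-dimensional Bayesian inverse problems, \emph{Inverse Problems} 31 (2015), 085009.
\bibitem{Kan} M.~Kanter, Unimodality and dominance for symmetric random vectors, \emph{Trans. Amer. Math. Soc.} 229 (1977), 65--85.
\bibitem{KLS} I.~Klebanov, H.~Lambley, and T.~J.~Sullivan, Classification of small-ball modes and maximum a posteriori estimators in metric spaces, arXiv:2306.16278.
\bibitem{KW} I.~Klebanov and P.~Wacker, Maximum a posteriori estimators in $\ell^p$ are well-defined for diagonal Gaussian priors, \emph{Inverse Problems} 39 (2023), 065009.
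\bibitem{Kre} R.~Kretschmann, Are minimizers of the Onsager--Machlup functional strong posterior modes?, arXiv:2212.04275.
\bibitem{Lam} H.~Lambley, Strong maximum a posteriori estimation in Banach spaces with Gaussian priors, \emph{Inverse Problems} 39 (2023), 125010.
\bibitem{LS} H.~Lambley and T.~J.~Sullivan, An order-theoretic perspective on modes and maximum a posteriori estimation in Bayesian inverse problems, arXiv:2209.11517.
\bibitem{LST} H.~Lambley, T.~J.~Sullivan, and S.~Taylor, On the Onsager--Machlup functional of the infinite-dimensional angular central Gaussian distribution and related measures, arXiv:2611.04781.
\bibitem{LM} R.~Lata{\l}a and D.~Matlak, Royen's proof of the Gaussian correlation inequality, in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2169, Springer, 2017, 265--275.
\bibitem{Roy} T.~Royen, A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions, \emph{Far East J. Theor. Stat.} 48 (2014), 139--145.
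\bibitem{Sch} B.~Schmidt, Most likely balls in Banach spaces: existence and non-existence, arXiv:2309.02846.
\bibitem{SZ} L.~A.~Shepp and O.~Zeitouni, A note on conditional exponential moments and Onsager--Machlup functionals, \emph{Ann. Probab.} 20 (1992), 652--654.
\end{thebibliography}

\end{document}
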